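\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\hW}{\widehat{\mathcal{W}}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
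\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title[Schur--Weyl duality in type $C^\vee C_n$]{Quantum symmetric pairs and Schur--Weyl duality for double affine Hecke algebras of type $C^\vee C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jordan and Ma constructed a functor from quantum $D$-modules on $\mathrm{GL}_{p+q}$ to modules over the double affine Hecke algebra of type $C^\vee C_n$. We prove that, on Harish-Chandra modules and under two mild conditions on the parameters, it is a quotient functor. For $p=q$, under explicit further conditions, we prove that it is an equivalence onto the category of modules over a simple quotient of the Hecke algebra, and we give the equations of this quotient.
\end{abstract}
\maketitle

\section{Introduction}

Cherednik attached a double affine Hecke algebra (DAHA) to every reduced root system \cite{Ch}. For the non-reduced system $C^\vee C_n$, the corresponding algebra $\HH_n$ is due to Sahi \cite{S}. It has six parameters, which we call $t,v,t_1,\dots,t_4$.

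Many representations of such algebras come from functors of Schur--Weyl type. Calaque, Enriquez and Etingof \cite{CEE} sent equivariant $D$-modules to modules over degenerate DAHAs of type $A$, and Jordan \cite{J} quantized their construction. In type $BC$, Etingof, Freund and Ma \cite{EFM} started from equivariant twisted $D$-modules on $\mathrm{GL}_N/(\mathrm{GL}_p\times\mathrm{GL}_q)$, where $N=p+q$. The main theorem of Jordan and Ma \cite[Theorem 9.1]{JM} quantizes this: it gives a functor from quantum $D$-modules on $\mathrm{GL}_N$ to $\HH_n$-modules. That theorem does not say which modules arise, which $D$-modules are killed, or whether the functor is nonzero.

In type $A$ such questions have been studied in detail. Etingof, Gorsky and Losev \cite{EGL} related the functor of \cite{CEE} to modules with minimal support. Jordan and Vazirani \cite{JV} computed the quantum functor on the coordinate algebra, and \cite{MS,BCMN,GJV} compare the DAHA with skein algebras of the torus. In type $C^\vee C_n$, Zhao \cite{Z} described the modules over the degenerate affine Hecke algebra that come from finite dimensional representations. Chen, Jordan and Romaidis \cite{CJR} recently rebuilt the modules of \cite{JM} from skein theory with defects, leaving their algebraic study open.

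In this paper we study the image and the kernel of the Jordan--Ma functor. It factors through a category $\HC$ of Harish-Chandra modules, the quantum version of the source category of \cite{EFM}. Our results concern the resulting functor $F:\HC\to\HH_n\text{-mod}$. Let $I\subset\HH_n$ be the annihilator of its image. The parameter $t$ of the quantum group is never a root of unity.

Our first main result is Theorem \ref{thm:quot}. If $v$ is not a root of unity and $-t_4^2\notin t^{2\ZZ}$, then $\End(F)=\HH_n/I$, and $F$ is a quotient functor onto $\HH_n/I$-mod. In particular, simple modules go to simple modules or to zero.

The second is Theorem \ref{thm:equiv}. Let $p=q$, and assume $v^pt^n=1$, which is necessary for the functor to be nonzero. Assume that $\Gamma=\langle t^2,v^2\rangle$ is torsion-free, which is automatic if $\gcd(n,p)=1$. Assume that $t_1,\dots,t_4$ avoid the countably many hypersurfaces of Definition \ref{def:nr}. Then
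$$F:\HC\longrightarrow \HH_n/I\text{-mod}$$
is an \emph{equivalence}, the algebra $\HH_n/I$ is nonzero and simple, and $I$ is generated by the coefficients of $z^l$, $l>2p$, in
\begin{equation}\label{eq:g}
g(z)=\exp\Big(\sum_{k\ge1}\frac{t^{2k}-1}{v^k-v^{-k}}\,\frac{z^k}{k}\sum_{j=1}^n\big((vY_j)^k+(vY_j)^{-k}\big)\Big).
\end{equation}
If $n$ divides $p$ then $I=0$, so $\HC$ is the category of all $\HH_n$-modules. For $p\neq q$ the picture is different: by Theorem \ref{thm:char}, $F=0$ unless the parameters satisfy a resonance.

We do not determine $I$ or $\ker F$ at resonant parameters, or when $\Gamma$ has torsion. There we obtain only Theorems \ref{thm:quot} and \ref{thm:char}.

Two ideas come from type $A$. Removing closed loops by sliding them across a marked point is the method of Morton and Samuelson \cite{MS}. Series like \eqref{eq:g} describe minimally supported modules in \cite{EGL}, where the ideals are controlled by Losev's classification \cite{Lo}. The zeros of our equations are related to the wheel conditions studied by Kasatani \cite{K}.

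The first part of the paper allows any $p\le q$. Section 2 recalls the DAHA. Section 3 recalls the construction of \cite{JM} and defines $\HC$. In Section 4 we prove that $F$ is a quotient functor, and in Section 5 we find equations for its image. The second part treats $p=q$. In Section 6 we pass to degenerate DAHAs in order to study ideals, and in Section 7 we prove the equivalence.

\section{The double affine Hecke algebra of type $C^\vee C_n$}

\subsection{Generators and relations}
We write $Z\sim x$ for $(Z-x)(Z+x^{-1})=0$, and put $\delta=t-t^{-1}$. We use the presentation of \cite{EGO}.

\begin{definition}
The algebra $\HH_n$ is generated by $T_1,\dots,T_{n-1}$, which satisfy the braid relations and $T_k\sim t$, and by $Z_1,\dots,Z_4$, subject to $Z_i\sim t_i$ and
\begin{gather}
[Z_i,T_k]=0\ \ (k\geq2),\qquad [Z_i,T_1Z_iT_1]=0,\qquad [Z_i,T_1^{-1}Z_jT_1]=0\ \ (i<j),\label{eq:exch}\\
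Z_1Z_2Z_3Z_4\,\cJ=v^{-1},\qquad\text{where }\cJ=T_1\cdots T_{n-1}T_{n-1}\cdots T_1.\label{eq:prod}
\end{gather}
\end{definition}

In the notation of \cite{JM}, $(t_1,t_2,t_3,t_4)=(u_0,u_n,t_n,t_0)$ and
$$Z_1=(vK_0P_1T_0)^{-1},\quad Z_2=K_0,\quad Z_3=P_1\cJ^{-1},\quad Z_4=\cJ T_0\cJ^{-1}.$$
Put $Y_1=Z_1Z_2$ and $Y_{j+1}=T_jY_jT_j$. Then $vY_j$ is inverse to the $Y_j$ of \cite{JM}. If $v$ is not a root of unity, the series $g(z)=\sum g_lz^l$ of \eqref{eq:g} is the unique solution with $g_0=1$ of
\begin{equation}\label{eq:diff}
\frac{g(z)}{g(v^{-2}z)}=\prod_j\psi(Y_j),\qquad \psi(y)=\frac{(1-yz)(1-v^{-2}y^{-1}z)}{(1-t^2yz)(1-t^2v^{-2}y^{-1}z)}.
\end{equation}

\begin{definition}\label{def:nr}
Let $\Gamma=\langle t^2,v^2\rangle\subset\CC^\times$, and let $\xi_i$ range over $\{t_i,-t_i^{-1}\}$. The parameters are \emph{non-resonant} if $-t_i^2\notin\Gamma$ for all $i$, and $v\xi_1\xi_2\xi_3\xi_4\notin\Gamma$ for all choices of the $\xi_i$.
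\end{definition}

\subsection{Difference-reflection operators}\label{sec:dr}
Assume that $v$ is not a root of unity. We recall two facts from \cite{S}.

First, $\HH_n=\CC[X]\,H\,\CC[Y]$, where $H$ is a finite Hecke algebra and $\CC[X]$, $\CC[Y]$ are Laurent polynomial rings in $n$ variables.

Second, let the affine Weyl group $\hW_n$ act on $(y_1,\dots,y_n)$ by the transpositions $s_1,\dots,s_{n-1}$, by $s_0:y_1\mapsto y_1^{-1}$, and by $s_n:y_n\mapsto v^{-2}y_n^{-1}$. Then $\HH_n$ is the subalgebra of $\CC(Y)\rtimes\hW_n$ generated by $\CC[Y]$ and elements $\sfc_i(s_i-1)$, $0\le i\le n$, where the rational functions $\sfc_i$ are as follows.
\begin{itemize}
\item For $0<i<n$, $\sfc_i$ is a function of $y_i/y_{i+1}$, with a pole at $1$ and a zero at one of $t^{\pm2}$.
\item $\sfc_0$ is a function of $y_1$, with poles at $\pm1$, a zero at one of $(t_1t_2)^{\pm1}$, and a zero at one of $-(t_1/t_2)^{\pm1}$.
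\item $\sfc_n$ is a function of $vy_n$ of the same form, with $t_3,t_4$ in place of $t_1,t_2$.
\end{itemize}
Products of these generators along reduced words form a basis over $\CC[Y]$ on either side, and those of bounded length span a sub-bimodule. The same holds with $X$ in place of $Y$.

Non-resonance says that the four zeros of $\sfc_0$ and $\sfc_n$ are distinct modulo $\Gamma$ and inversion.

\section{Quantum symmetric pairs and Harish-Chandra $D$-modules}

\subsection{The construction of Jordan and Ma}\label{sec:JM}
Let $1\le p\le q$, $N=p+q$, $n\ge1$ and $\theta=t^N$. Let $\U=U_t(\mathfrak{gl}_N)$, and let $\cC$ be its category of finite dimensional type I modules. Write $\sigma$ for the braiding and $V$ for the vector representation. Let $J$ be the solution of the reflection equation fixed in \cite[Section 7.5]{JM}. For a $\U$-module $W$, define operators on $V\ot W$ by
$$L_W=\sigma_{W,V}\sigma_{V,W},\qquad c_W=\sigma_{W,V}(1\ot J)\sigma_{V,W}.$$
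The entries $c_{il}$ of $c$ generate a left coideal subalgebra $\B\subset\U$. Thus $c_W$ and $X\ot W$ make sense for every $\B$-module $W$ and every $X\in\cC$, and $c_{X\ot W}=\sigma_{X,V}(1\ot c_W)\sigma_{V,X}$.

Fix one of the characters $\chi$ of $\B$ used in \cite{JM}, and denote the one dimensional module by $\chi$ as well. The matrix $c_\chi$ has two eigenvalues, of multiplicities $p$ and $q$, whose ratio lies in $-t_4^{\pm2}t^{2\ZZ}$. There is likewise a right coideal subalgebra $\B'$, with a character $\chi'$.

A non-degenerate $D_\U$-module $M$ in the sense of \cite{JM} is a $\U\ot\U$-module with a compatible action of the coordinate algebra $\A=\bigoplus X^*\boxtimes X$. It is required that the locally finite part of the second copy of $\U$ act by its expression in terms of $\A$ and the first copy. Let $M^{\chi'}$ be the subspace on which $\B'$, in the first copy, acts by $\chi'$. It is a module over the second copy. For a $\B$-module $\cM$ put
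$$\cF_\cM(X)=\Hom_\B(\chi,X\ot\cM),\qquad F(\cM)=\cF_\cM(V^{\ot n}).$$
After the tensor factors are reversed by the half twist, the Jordan--Ma functor is $M\mapsto F(M^{\chi'})$.

We number tensor factors from $\cM$ outwards. We let $T_k$ be the braiding of factors $k$ and $k+1$, and $\cJ$ the double braiding of factor $1$ with everything to its left. Let $\cM=M^{\chi'}$. We use the following results of \cite[Sections 5, 6, 8, 9]{JM}.
\begin{enumerate}
\item The operator $Z_2=K_0$ on $V\ot\cM$ is $\U$-linear, and $Z_2\sim t_2$. For a suitable monomial $\kappa$ in the parameters, $Z_1=\kappa L_\cM Z_2^{-1}\sim t_1$. Each of $Z_2$ and $Z_1^{-1}$ is given by inserting a numerical matrix in a coevaluation in the first copy and acting by $\A$.
\item The operator $Z_3=L_\cM^{-1}c_\cM$ is conjugate to $J$, and $Z_3\sim t_3$.
\item For any $\B$-module $W$, the operator $c_W$ acts on $\Hom_\B(\chi,V\ot W)$ as $\tilde J\ot1$, for a non-scalar numerical matrix $\tilde J$. For a suitable monomial $\kappa'$, we have $Z_4=\kappa'(\cJ c_\cM)^{-1}\sim t_4$ on $\cF_\cM(X\ot V)$.
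\item $Z_2$ and $Z_3$ satisfy the reflection equation $[Z,T_1ZT_1]=0$.
\end{enumerate}
Define $v^{-1}=\kappa\kappa'$ and $D=Z_1Z_2Z_3Z_4$, so that $D=v^{-1}\cJ^{-1}$. By $\U$-linearity, $Z_1$ and $Z_2$ commute with $T_1Z_1Z_2T_1$ and with $T_1^{-1}Z_3T_1$. By naturality, each $Z_i$ commutes with $T_1DT_1$. Together with (4), this gives \eqref{eq:exch} on $\cF_\cM(X\ot V\ot V)$ for every $X\in\cC$.

\begin{definition}
Let $\cA$ be the algebra of natural operators on $M^{\chi'}$ generated by the entries of $Z_1$ and $Z_2$. Let $\cD$ be the algebra generated by $\cA$ and $\B$.
\end{definition}

Thus $\cD$ quantizes twisted differential operators on $\mathrm{GL}_N/(\mathrm{GL}_p\times\mathrm{GL}_q)$. The adjoint action of $\U$ on $\cA$ is locally finite, and $\cD=\cA\B$ by the coideal property. The relations above are matrix identities over $\cD$, except for (3), which involves only $\B$. So they hold for every $\cD$-module $\cM$, and $F(\cM)$ is an $\HH_n$-module.

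\subsection{Partial traces}
Let $\cR_m$ be the algebra of endomorphisms of $\cF_\cM(X\ot V^{\ot m})$ that are natural in $X\in\cC$ and in the $\cD$-module $\cM$. Then $\cR_0\subset\cR_1\subset\cdots$ and $Z_i\in\cR_1$. The quantum trace over the outermost factor is an $\cR_{m}$-bimodule map $\ptr:\cR_{m+1}\to\cR_m$. For $a\in\cR_m$ and $b\in\cR_{m+1}$, $m\geq 1$, it satisfies
\begin{gather*}
\delta\ptr(1)=\theta-\theta^{-1},\qquad\ptr(T_m^{\pm1})=\theta^{\pm1},\\
\ptr(T_m^{\pm1}aT_m^{\mp1})=\ptr(a),\qquad \ptr^2(T_mb)=\ptr^2(bT_m).
\end{gather*}
On $\cR_1$ we write $\tr$ for $\ptr$. For $Y\in\cR_1$ put
$$\Omega_Y(z)=\theta^{-1}+\delta\tr\big((1-zY)^{-1}\big).$$

Suppose $[Y,T_1YT_1]=0$. The quantum Newton identities \cite{GPS} say that
\begin{equation}\label{eq:newton}
\Omega_Y(z)=\theta\,G(t^{-2}z)/G(z)
\end{equation}
for a polynomial $G$ of degree at most $N$ with $G(0)=1$. If $G=\prod(1-x_iz)$, we call the $x_i$ the \emph{roots}. The bubble slide relation (see \cite{BSW}) says that replacing $Y$ by $T_1YT_1$, and tracing over the second factor, multiplies $G$ by
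\begin{equation}\label{eq:slide}
(1-t^2zY)/(1-zY).
\end{equation}

\begin{lemma}\label{lem:tr}
We have $\delta\tr Z_i=\theta(t_i-t_i^{-1})-(\hat t_i-\hat t_i^{-1})$, where $\hat t_i=t_it^{\pm(q-p)}$.
\end{lemma}
\begin{proof}
By (1)--(3), closing the strand leaves the quantum trace of a numerical matrix. So $\tr Z_i$ is a scalar, and is a Laurent polynomial in $t,t_i$. Now $\Omega_{Z_i}$ has at most two poles, and equals $\theta^{-1}$ at infinity. For generic $t_i$, \eqref{eq:newton} therefore forces the roots to be $t_it^{-2j}$ $(0\le j<k)$ and $-t_i^{-1}t^{-2j}$ $(0\le j<N-k)$ for some $k$. This gives the formula with $\hat t_i=t_it^{N-2k}$. The integer $k$ is independent of the parameters, and the limit $t\to1$ shows that $k\in\{p,q\}$.
\end{proof}

\subsection{Harish-Chandra modules}
The next statement is a form of Schur duality of type $B$; compare \cite{BWW}. We include a proof because we need it at specific parameter values.

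\begin{proposition}\label{prop:fft}
Assume $-t_4^2\notin t^{2\ZZ}$. Then the $\B$-modules $X\ot\chi$, $X\in\cC$, are semisimple. The $\B$-linear maps between them are spanned by composites of morphisms of $\cC$ and operators $1\ot c_\chi$.
\end{proposition}
\begin{proof}
The operators $T_k$ and $c_\chi$ define an action of the type $B$ Hecke algebra $H_m$ on $V^{\ot m}\ot\chi$, commuting with $\B$. Our assumption makes $H_m$ semisimple. Write $V^{\ot m}\ot\chi=\bigoplus \mathsf V_\lambda\ot S^\lambda$, summed over bipartitions. Multiplicities are constant on the connected set of parameters where $H_m$ is semisimple. So $\mathsf V_\lambda$ has the dimension of the corresponding $\mathrm{GL}_p\times\mathrm{GL}_q$-module. Moreover $V\ot \mathsf V_\lambda=\bigoplus \mathsf V_{\lambda+\square}$, and these summands are the eigenspaces of $c$.

Let $\mu_\pm$ be the eigenvalues of $c_\chi$. By the proof of Lemma \ref{lem:tr} and by \eqref{eq:slide}, the roots of $c$ on $\mathsf V_\lambda$ are the $N$ distinct numbers $\mu_\pm t^{2(\lambda^\pm_i-i+1)}$. Hence the $\mathsf V_\lambda$ are pairwise non-isomorphic. Taking residues in \eqref{eq:newton}, we see that the projector onto a nonzero summand $\mathsf V_{\lambda+\square}$ has a nonzero scalar as its partial trace.

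Choose $\nu=((a^p),(a^q))$ containing $\lambda$, so that $\dim\mathsf V_\nu=1$, and choose a chain of $k$ boxes leading from $\lambda$ to $\nu$. Let $\pi$ be the corresponding rank one projector on $V^{\ot k}\ot\mathsf V_\lambda$. It is a polynomial in Jucys--Murphy elements, so its matrix coefficients with respect to $V^{\ot k}$ lie in the image of $\B$. As $\pi$ has rank one, these coefficients span $W'\ot W''$ for some subspaces $W'\subset\mathsf V_\lambda$ and $W''\subset\mathsf V_\lambda^*$. This span contains $\ptr^k\pi$, which is a nonzero scalar. So it is all of $\End(\mathsf V_\lambda)$, and $\mathsf V_\lambda$ is simple.

This proves both claims for tensor powers of $V$. Every simple object of $\cC$ is a summand of some $\det^{-j}\ot V^{\ot m}$, which gives the general case.
\end{proof}

\begin{definition}
Assume $-t_4^2\notin t^{2\ZZ}$. The category $\HC$ consists of the $\cD$-modules which, as $\B$-modules, are direct sums of submodules of modules $X\ot\chi$ with $X\in\cC$.
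\end{definition}

This category is abelian, and $F$ is exact on it. In any $\cD$-module, the sum of the images of all $\B$-maps from the modules $X\ot\chi$ is a $\cD$-submodule. It lies in $\HC$ and has the same image under $F$. So the Jordan--Ma functor factors through $\HC$. From now on $I\subset\HH_n$ is the annihilator of all $F(\cM)$ with $\cM\in\HC$.

\section{The Jordan--Ma functor is a quotient functor}

\begin{theorem}\label{thm:quot}
Assume that $v$ is not a root of unity and that $-t_4^2\notin t^{2\ZZ}$. Then $\HH_n/I\to\End(F|_{\HC})$ is an isomorphism, and $F$ induces an equivalence
$$\HC/\ker F\simeq\HH_n/I\text{-mod}.$$
In particular, $F$ gives a bijection from the simple objects that it does not kill to the simple $\HH_n/I$-modules.
\end{theorem}

The functor $F$ is represented by $P=\cD\ot_\B((V^{\ot n})^*\ot\chi)$. As a $\B$-module, $P$ is a quotient of $\cA\ot(V^{\ot n})^*\ot\chi$. So it is a finitely generated projective object of $\HC$, and $F$ is a quotient functor onto the modules over $E=\End(F|_{\HC})$. It remains to prove that the image $\overline\HH$ of $\HH_n$ is all of $E$. This follows from Propositions \ref{prop:gen} and \ref{prop:loops}.

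\subsection{Generation by closed loops}

\begin{proposition}\label{prop:gen}
The algebra $E$ is generated by $\overline\HH$ and the elements $\tr w$, where $w$ is a word in $Z_1,\dots,Z_4$.
\end{proposition}
\begin{proof}
Let $\cB_m\subset\cR_m$ be generated by the $T_k$ and the $Z_i$. We first show that $E$ is spanned by the spaces $\ptr^k(\cB_{n+k})$.

An operator $a\in\cR_1$ determines, and is determined by, the natural map $\hat a:\cF_\cM(X)\to\cF_\cM(X\ot V^*\ot V)$ obtained by applying $a$ after the coevaluation. Products of entries of $Z_1,Z_2$ give a $\U$-linear surjection from a sum of modules $(V^*\ot V)^{\ot k}$ onto $\cA$. By semisimplicity, an element of $E=F(P)$ lifts along this surjection. So it is a sum of operators of the following form: apply several maps $\hat Z_1,\hat Z_2$, and then precompose with a $\B$-linear map between modules $X\ot\chi$.

By Proposition \ref{prop:fft}, the latter map is built from morphisms of $\cC$ and $c_\chi$. The space $\End_\B(V^*\ot\chi)\cong\End_\B(V\ot\chi)$ has dimension two, so we may use the non-scalar matrix $\tilde J$, that is $Z_4$, instead of $c_\chi$. By naturality, all morphisms of $\cC$ can be moved to the end. Hence $E$ is spanned by operators $\cF(f)\hat a_1\cdots\hat a_k$, with $a_j\in\{Z_1,Z_2,Z_4\}$ and $f:V^{\ot n}\ot(V^*\ot V)^{\ot k}\to V^{\ot n}$.

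By braiding and duality, $f$ corresponds to an endomorphism $h$ of $V^{\ot(n+k)}$. The operator is then $\ptr^k$ of the product of $h$ with conjugates of the $a_j$, one on each traced factor. By Schur--Weyl duality of type $A$, $h$ is a polynomial in the braidings. This proves the first claim.

Next we show that $\cB_{m+1}$ is spanned by
\begin{equation}\label{eq:markov}
\cB_mT_m\cB_m\qquad\text{and}\qquad\cB_m\,T_m^{\pm1}\cdots T_1^{\pm1}\,w\,T_1^{\mp1}\cdots T_m^{\mp1}.
\end{equation}
This is the usual argument with layered diagrams \cite{T}. The braid relations and \eqref{eq:exch} present the braid group of a disc with four holes (see \cite{EGO}). Draw the trajectories of a braid in the disc, with distinct endpoints along the outer boundary, and induct on the number of double points. If we change the times at which the trajectories are traversed, the braid changes only when two strands reach a double point together. By the Hecke relation, the difference is a multiple of a braid with fewer double points. So we may let the strands move one at a time, in any order.

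If the strand starting in position $m+1$ also ends there, move it first. This gives an element of the second type. Otherwise, move the $m-1$ other strands first, then the strand ending in position $m+1$, and then the strand starting there. This gives an element of $\cB_mT_m^{\pm1}\cB_m$. So \eqref{eq:markov} spans.

The partial traces of the elements \eqref{eq:markov} lie in $\cB_m$ and in $\cB_m\tr w$. The proposition follows by induction on $k$.
\end{proof}

\subsection{Two rules for moving loops}
Write $T=T_1$ and $\{u,b\}=\delta^{-1}[u,TbT^{-1}]$ for $u,b\in\cR_1$. This is a derivation in $u$, and it is unchanged if a scalar is added to $u$ or $b$. From \eqref{eq:exch} and $T^{-1}bT=TbT^{-1}+\delta(Tb-bT)$ we get
\begin{equation}\label{eq:br}
\{Z_i,Z_j\}=\begin{cases}0,&i>j,\\ TZ_i^2-Z_iTZ_i,&i=j,\\ Z_iZ_jT+TZ_jZ_i-Z_iTZ_j-Z_jTZ_i,&i<j.\end{cases}
\end{equation}
If $b$ commutes with $TuT$, for example if $u=D$ and $b=Z_j$, then
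\begin{equation}\label{eq:mom}
\{u,b\}=(Tb-bT)u.
\end{equation}

\begin{lemma}
Suppose $\{u,b\}=\sum\pm u'Tu''$ with $u',u''\in\cR_1$ and $\sum\pm u'u''=0$. Then
\begin{equation}\label{eq:rot}
\theta\tr(ub)-\theta^{-1}\tr(bu)=\delta\tr(b)\tr(u)+\delta\sum\pm\tr(u')\tr(u'').
\end{equation}
\end{lemma}
\begin{proof}
Multiply $[u,TbT^{-1}]$ on the right by $T$ and apply $\ptr^2$. The result is $\theta\tr(ub)-\ptr^2(T^2bT^{-1}u)$, and the second term equals $\theta^{-1}\tr(bu)+\delta\tr(b)\tr(u)$. On the other hand, $\ptr^2(u'Tu''T)=\tr(u')\tr(u'')+\delta\theta\tr(u'u'')$.
\end{proof}

The condition $\sum\pm u'u''=0$ holds in \eqref{eq:br} and \eqref{eq:mom}, and is inherited by products. Write $\equiv$ for congruence modulo $\overline\HH$ in $E$.

\begin{lemma}
For all $w\in\cB_1$,
\begin{equation}\label{eq:end}
\tr(wD)\equiv\tr(Dw)\equiv v^{-1}\theta^2\tr(w).
\end{equation}
\end{lemma}
\begin{proof}
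Put $D'=T_n\cdots T_1DT_1\cdots T_n$ and $w_k=T_{k-1}^{-1}\cdots T_1^{-1}wT_1^{-1}\cdots T_{k-1}^{-1}$. Then $\tr(wD)=\ptr(w_{n+1}D')$ and $\tr(Dw)=\ptr(D'w_{n+1})$. When these traces are evaluated on $F(\cM)$, the operator $vD'$ is the inverse double braiding of the traced copy of $V$ with $V^*$. It acts on the evaluation and the coevaluation by $\theta^2$. Finally, $\ptr(w_{k+1})=\ptr(w_k)-\delta\theta^{-1}w_k$, and $w_k\in\overline\HH$ for $k\le n$.
\end{proof}

\subsection{Absorbing the loops}

\begin{proposition}\label{prop:loops}
If $v$ is not a root of unity, then $\tr w\in\overline\HH$ for every word $w$.
\end{proposition}
\begin{proof}
Call a quadruple in $\cB_1$ \emph{good} if it satisfies \eqref{eq:exch}, its product is $D$, and each entry satisfies a Hecke relation and has scalar trace. Replacing two adjacent entries $(A,B)$ by $(B,C)$, where $C=B^{-1}AB$, preserves goodness. Indeed, $A$ and $B$ commute with
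$$TABT=TBT\cdot T^{-1}CT=TBT^{-1}\cdot TCT,$$
which gives \eqref{eq:exch}. Also, $B^{-1}TAB=TABTB^{-1}T^{-1}$, and applying $\ptr^2$ gives $\tr C=\tr A$.

We induct on the length $\ell$ of $w$, for all good quadruples at once. The cases $\ell\le1$ are clear. Let $\ell\ge2$. By induction, we may replace $Z_i^{-1}$ by $Z_i$ in a word of length $\ell$, and we may discard products of traces of shorter words.

\emph{Step 1: rotation.} Put $\epsilon(i,j)=1$ if $i\ge j$, and $\epsilon(i,j)=-1$ otherwise. Set
$$\overline{\tr}(Z_{a_1}\cdots Z_{a_\ell})=\theta^{\sum_{k<\ell}\epsilon(a_k,a_{k+1})}\tr(Z_{a_1}\cdots Z_{a_\ell}).$$
Apply \eqref{eq:rot} with $u=Z_{a_1}\cdots Z_{a_{\ell-1}}$ and $b=Z_{a_\ell}$. By \eqref{eq:br}, the only terms of $\{u,b\}$ that contribute are $Tbu$, present when $a_1\le a_\ell$, and $ubT$, present when $a_{\ell-1}<a_\ell$. Since $\delta\tr1=\theta-\theta^{-1}$, we get $\overline{\tr}(ub)\equiv\overline{\tr}(bu)$. So $\overline\tr$ depends only on the cyclic word. It is $\equiv0$ unless the word is \emph{reduced}, meaning that no two cyclically adjacent letters are equal.

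\emph{Step 2: flips.} We claim that, for any word $w$ of length $\ell-2$,
\begin{equation}\label{eq:flips}
\begin{aligned}
\tr(wZ_3Z_4)&\equiv v^{-1}\theta^2\tr(wZ_2Z_1),&\quad\tr(Z_1Z_2w)&\equiv v^{-1}\theta^2\tr(Z_4Z_3w),\\
\tr(wZ_2Z_3)&\equiv v^{-1}\theta^2\tr(Z_4wZ_1),&\tr(Z_1wZ_4)&\equiv v^{-1}\theta^2\tr(wZ_3Z_2).
\end{aligned}
\end{equation}
The first two follow from \eqref{eq:end}, because $Z_3Z_4=Z_2^{-1}Z_1^{-1}D$ and $Z_1Z_2=DZ_4^{-1}Z_3^{-1}$.

For the third, take $u=wZ_1^{-1}D$ and $b=Z_4^{-1}$, so that $ub=wZ_2Z_3$. Then
$$\{u,b\}=\{w,b\}Z_1^{-1}D+w(Tb-bT)Z_1^{-1}D.$$
In each term $D$ stands at the end, where \eqref{eq:end} removes it. So only the term $Tbu$ contributes to \eqref{eq:rot}, and $\tr(ub)\equiv\tr(bu)$. Now apply \eqref{eq:end}.

For the fourth, take $u=wZ_4D^{-1}$ and $b=Z_1$, so that $ub=wZ_3^{-1}Z_2^{-1}$. Then $\{u,b\}=\{w,b\}Z_4D^{-1}-u(Tb-bT)$. Only $ubT$ contributes, and again $\tr(ub)\equiv\tr(bu)$. Applying \eqref{eq:end} proves the claim.

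Read indices modulo $4$. Each congruence \eqref{eq:flips} replaces a cyclic subword $(i,i+1)$ by $(i-1,i-2)$. If both words are reduced, then in each of the four cases $\sum\epsilon$ is larger by $2$ on the right. So a flip always multiplies $\overline\tr$ by a nonzero scalar, and for reduced words
\begin{equation}\label{eq:flip}
\overline\tr(\cdots Z_iZ_{i+1}\cdots)\equiv v^{-1}\,\overline\tr(\cdots Z_{i-1}Z_{i-2}\cdots).
\end{equation}

\emph{Step 3: lattice paths.} Extend $(a_k)$ periodically, and put $d_k=a_k+2k\in\ZZ/4$. We view the $d_k$ as the directions of the steps of a path in $\ZZ^2$. Equal adjacent letters correspond to opposite adjacent steps. The flip \eqref{eq:flip} replaces adjacent steps $(d,d-1)$ by $(d-1,d)$.

Suppose that two opposite steps occur, as they always do for odd $\ell$. A closest such pair bounds a segment $d,d',\dots,d',d+2$, with $d'$ perpendicular to $d$. By minimality and $d_{k+\ell}=d_k+2\ell$, this segment has at most $\ell$ terms. Flipping $d$ past the steps $d'$ produces a word that is not reduced, so $\tr w\equiv0$.

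Suppose next that $\ell$ is even and exactly two directions $d,d-1$ occur, the second $e\ge1$ times in a period. Carrying one step $d$ through a period takes $e$ flips and shifts the sequence of steps by one place. Doing this twice returns the original cyclic word. Hence $(1-v^{-2e})\overline\tr\,w\equiv0$, and so $\tr w\equiv0$.

Finally, if all steps are equal, then $w$ is a rotation of a power of $Z_1Z_3$ or of $Z_2Z_4$. These two letters are adjacent in the good quadruple $(Z_1,Z_3,Z_3^{-1}Z_2Z_3,Z_4)$, respectively $(Z_1,Z_2,Z_4,Z_4^{-1}Z_3Z_4)$. For that quadruple the previous case applies.
\end{proof}

\section{Equations for the image}

From now on $Y=Z_1Z_2=\kappa L$, and $\Omega=\Omega_Y$. The polynomial $G$ of \eqref{eq:newton} has coefficients in the centre of $\U$. On a module of highest weight $\lambda$, its roots are $x_i=\kappa t^{2(\lambda_i-i+1)}$. Both expansions of $\Omega$, at $0$ and at $\infty$, are those of the rational function \eqref{eq:newton}. Write $\Omega^X$ and $G^X$ for the same objects attached to $X\ot\cM$ in place of $\cM$.

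A factor $V$ of $X$ changes $G$ by \eqref{eq:slide}. A factor $V^*$ changes it by $(1-zY^*)/(1-t^2zY^*)$, where $Y^*$ is a scalar multiple of the inverse double braiding of $V^*$ with the factors to its right. These are identities over $\U$, checked on finite dimensional modules.

\begin{theorem}\label{thm:char}
Let $\cM$ be a $\cD$-module with $F(\cM)\neq0$.
\begin{enumerate}
\item If $p=q$, then $v$ is not a root of unity and $G=g$ on $F(\cM)$. In particular, $g_l$ acts by zero for $l>N$.
\item If $p<q$, then $(\xi_1\xi_2)^2\in\Gamma$ or $v\xi_1\xi_2\xi_3\xi_4\in\Gamma$ for some choice of the $\xi_i$.
\end{enumerate}
\end{theorem}

Put $\Pi_{ij}(z)=\prod(1-\hat\xi_i\hat\xi_jz)/\prod(1-\xi_i\xi_jz)$. Each product has four factors, and $\hat\xi_i$ ranges over $\{\hat t_i,-\hat t_i^{-1}\}$. If $p=q$ then $\Pi_{ij}=1$.

\begin{proposition}\label{prop:sym}
On $\cF_\cM(X)$ we have
$$\Omega(z)\Omega(1/z)=\Pi_{12}(z),\qquad \Omega^X(z)\Omega^X(v^2/z)=\Pi_{34}(z/v)^{-1}.$$
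The first identity holds on $\cM$ itself. The second holds for every $\U$-module $\cM$ as well.
\end{proposition}
\begin{proof}
Put $A=Z_1$, $B=Z_2$, $a=t_1-t_1^{-1}$, $b=t_2-t_2^{-1}$, and
$$\phi=a+zb,\qquad \omega=b+za,\qquad e=1-z^2.$$
Define $\hat\phi,\hat\omega$ in the same way from $\hat t_1,\hat t_2$. Let $R=(1-zY)^{-1}$. A bar denotes the substitution $z\mapsto1/z$, followed by expansion in powers of $z$.

Every $u$ in the algebra generated by $A$ and $B$ commutes with $TYT$. Taking partial traces shows that $\tr(uY)=\tr(Yu)$, and that $\tr u$ commutes with $Y$, hence with $\Omega$. The Hecke relations give
$$AR=A+a(R-1)+zBR,\qquad RB=B+b(R-1)+zRA.$$
Take traces, use Lemma \ref{lem:tr}, and solve the two linear equations. The same argument applies to $\bar R$. We obtain
\begin{gather*}
\delta\tr(AR)=(\phi\Omega-\hat\phi)/e,\qquad\delta\tr(BR)=(\omega\Omega-\hat\omega)/e,\\
\delta\tr(B\bar R)=-z(\phi\bar\Omega-\hat\phi)/e.
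\end{gather*}

The elements $A^{-1}-zB$ and $A-zB^{-1}$ differ by the scalar $\phi$. Their inverses are $RA$ and $-z^{-1}B\bar R$, and the inverse of their product is $(R-\bar R)/e$. Hence $RA=-z^{-1}B\bar R+\phi(R-\bar R)/e$. Multiplying by $B$ and taking the trace gives
$$\delta\tr(BRA)=-\frac{\bar\Omega-\theta^{-1}}z+\frac{\phi(\omega\Omega-\hat\omega)+\omega(\phi\bar\Omega-\hat\phi)}{e^2}.$$
On the other hand, $\{BR,A\}=BR(TA-AT)(R-1)$ by \eqref{eq:br} and \eqref{eq:mom}. So \eqref{eq:rot} gives
$$\delta\tr(BRA)\,\Omega=\frac{\Omega-\theta}{\theta z}+\frac{(\phi\Omega-\hat\phi)(\omega\Omega-\hat\omega)}{e^2}.$$
Comparing the two formulas, $\Omega\bar\Omega\,(e^2-z\phi\omega)=e^2-z\hat\phi\hat\omega$. Since $e^2-z\phi\omega=\prod(1-\xi_1\xi_2z)$, this is the first identity.

The same proof applies to $Y'=Z_3Z_4$. So it suffices to show that
$$\Omega_{Y'}(v/z)\,\Omega^X(z)=1$$
in both expansions. We have $(vY')^{-1}=\cJ Y$. Braid the traced factors $V^*\ot V$ to the left of $X$. Then $\cJ Y$ becomes $(1-\delta\theta^{-1}\mathsf e)Y^X$, where $Y^X=\kappa L_{X\ot\cM}$ and $\mathsf e=\mathrm{coev}\circ\mathrm{ev}$; the first factor is the double braiding of $V^*$ and $V$. Let $S$ and $R^X$ be the resolvents $(1-z\,\cdot\,)^{-1}$ of this operator and of $Y^X$. Then $R^X=S+\delta\theta^{-1}S\,\mathsf e\,(R^X-1)$, so $\tr R^X=\theta^{-1}\tr(S)\,\Omega^X$. Thus $\delta\tr S=\theta-1/\Omega^X$. Also $S=1-(1-vY'/z)^{-1}$, so $\delta\tr S=\theta-\Omega_{Y'}(v/z)$.
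\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Put $G^*(z)=\prod(1-t^2x_i^{-1}z)$, and define $G^{X*}$ similarly. Then $\Omega(1/z)=\theta^{-1}G^*(z)/G^*(t^{-2}z)$.

Let $p=q$. Proposition \ref{prop:sym} gives
\begin{equation}\label{eq:pal}
G(z)=G^*(z),\qquad G^X(z)=G^{X*}(v^{-2}z).
\end{equation}
Suppose that $X$ is simple of degree $d$ and that $\cF_\cM(X)\neq0$. The top coefficients in \eqref{eq:pal} give
\begin{equation}\label{eq:deg}
(v^pt^d)^4=1.
\end{equation}
Taking $d=n$ shows that $v$ is not a root of unity. For $X=(V^*)^{\ot m}\ot V^{\ot(n+m)}$, substituting the formulas for $G^X$ into \eqref{eq:pal} gives
\begin{equation}\label{eq:mixed}
\frac{G(z)}{G(v^{-2}z)}=\prod_{j=1}^{n+m}\psi(Y_j)\prod_{j=1}^m\psi(Y_j^*)^{-1}.
\end{equation}
For $m=0$ this is \eqref{eq:diff}, which proves (1).

Let $p<q$. Choose a character of the commutative algebra of operators on $F(\cM)$ generated by the $Y_j^{\pm1}$ and the coefficients of $G$ and $G^*$. By Lemma \ref{lem:tr},
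$$\Pi_{12}=\frac{(1-st^{-2(q-p)}z)(1-s^{-1}t^{2(q-p)}z)}{(1-sz)(1-s^{-1}z)}$$
for some $s=\xi_1\xi_2$. If $s^2\notin\Gamma$, the first identity shows that $G$ has $q-p$ more roots in $s\Gamma$ than in $s^{-1}\Gamma$. By \eqref{eq:slide}, the same is true of $G^X$ for $X=V^{\ot n}$. The second identity allows such an imbalance only in the cosets $v\xi_3\xi_4\Gamma$. This proves (2).
\end{proof}

\section{Ideals and the trigonometric degeneration}\label{sec:ideals}

For the rest of the paper we assume:
\begin{equation}\label{eq:hyp}
p=q,\quad v^pt^n=1,\quad \Gamma\text{ is torsion-free},\quad\text{the parameters are non-resonant.}
\end{equation}
The second condition is the determinant condition of \cite[Remark 9.5]{JM} in our normalization. It says that the values of $\chi$ and $\chi'$ on the central element $K_1\cdots K_N$ are compatible, and without it the Jordan--Ma functor is zero.

Put $r=\gcd(n,p)$, $n_0=n/r$ and $p_0=p/r$. Then $\Gamma$ has a generator $\gamma$ with $t^2=\gamma^{p_0}$ and $v^{-2}=\gamma^{n_0}$.

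\begin{theorem}\label{thm:ideal}
At most one proper two-sided ideal of $\HH_n$ contains all $g_l$ with $l>N$.
\end{theorem}

\subsection{Reduction to degenerate DAHAs}
Let $K\supset\CC$ be an algebraically closed field. A \emph{weight module} is an $\HH_m\ot K$-module that is the sum of its generalized weight spaces for $K[Y]$. Two coordinates of $y\in(K^\times)^m$ are in the same \emph{class} if $y_i\in y_j^{\pm1}\Gamma$.

\begin{lemma}\label{lem:red}
Let $y$ have classes of sizes $m_1,\dots,m_s$. The category of weight modules with weights in $\hW_my$ is equivalent, compatibly with weight spaces, to the analogous category for a tensor product of degenerate DAHAs of types $BC_{m_1},\dots,BC_{m_s}$. In each factor, the parameter of the roots $\varepsilon_i\pm\varepsilon_j$ is $\pm p_0/n_0$, and one of the two boundary parameters is transcendental over the field generated by the other. If a class is transcendental over $\CC$, its factor may be replaced by the degenerate DAHA of $\mathrm{GL}_{m_a}$.
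\end{lemma}
\begin{proof}
We follow Lusztig's reduction theorems \cite{Lu}. By Section \ref{sec:dr}, these weight modules are the continuous modules over a category whose objects are the points $y'$ of the orbit. Its morphisms are generated by the completed local rings at these points, by $\sfc_is_i:y'\to s_iy'$ when $s_iy'\neq y'$, and by $\sfc_i(s_i-1)$ when $s_iy'=y'$. They are composed as in $K(Y)\rtimes\hW_m$. This category does not change when the $\sfc_i$ are multiplied by local units.

A generator that exchanges coordinates of different classes is invertible. So we may keep only the points at which the classes form consecutive blocks, in a fixed order. The resulting full subcategory is the tensor product of the categories of the separate classes. Indeed, both have triangular bases indexed by elements of $\prod\hW_{m_a}$. Their leading coefficients differ by factors $\sfc$ that involve two different classes, and these are units.

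Now consider a single class $y_0^{\pm1}\Gamma$. Put $u_0=k_0/2$ if $y_0^2=\gamma^{k_0}$, and otherwise let $u_0$ be a transcendental number. Near $y'=(y_0\gamma^k)^{\pm1}$ use the coordinate $u=\pm(u_0+k)+\log(Y/y')$. The two boundary reflections become $u\mapsto-u$ and $u\mapsto n_0-u$. Up to local units, the $\sfc_i$ become
$$\frac{u_i-u_{i+1}\pm p_0}{u_i-u_{i+1}},\qquad\frac{u_1-a}{u_1},\qquad\frac{u_{m_a}-n_0/2-b}{u_{m_a}-n_0/2}.$$
These are the functions that define the degenerate DAHA with boundary parameters $a,b$. If the class contains a zero of a boundary function, that zero determines $a$ or $b$. Otherwise $a$ and $b$ need only avoid the values taken on the orbit. By non-resonance the class contains at most one such zero. So one of $a,b$ can be chosen transcendental over the field generated by $u_0$ and the other.

For a transcendental class, both boundary generators are invertible. We may then keep only the points with all coordinates in $y_0\Gamma$, and this leaves the category for $\mathrm{GL}_{m_a}$.
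\end{proof}

\begin{lemma}\label{lem:fd}
The factors of type $BC$ in Lemma \ref{lem:red} have no nonzero finite dimensional modules. The degenerate DAHA of the root lattice of type $A_{m-1}$, with parameter $\pm p_0/n_0$, has such modules only if $m\in\{1,n_0\}$. In those cases they are multiples of a single simple module.
\end{lemma}
\begin{proof}
Decompose a finite dimensional module under the group algebra of the lattice. The modules supported on the orbit of a point of the torus are equivalent to the finite dimensional modules over the rational Cherednik algebra of its stabilizer, on which the coordinates act nilpotently \cite{Ch,E}. The reflections in the stabilizer must have full rank, since otherwise that algebra contains a Weyl algebra.

In type $A$ this leaves only the identity point. By \cite[Sections 1.2 and 1.6]{BEG2}, the rational Cherednik algebra of $S_m$, $m\geq2$, has nonzero finite dimensional modules only when its parameter has denominator $m$. They are then multiples of one simple module.

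In type $BC$ we obtain a finite dimensional simple module over a rational Cherednik algebra of type $B$. Its parameter at the transpositions is rational. Its parameter $c$ at the sign changes is a nonzero rational multiple of $a\pm b$, so it is transcendental. The module is thus a quotient of a standard module over $\mathbb Q(c)$. The action of $SL_2$ on it \cite[Section 3]{BEG1} shows that all linear combinations of the standard generators $\mathsf x_1,\mathsf y_1$ are nilpotent.

Put $\varepsilon=1/c$ and replace each $\mathsf y_i$ by $\varepsilon\mathsf y_i$. The image of the standard module over $\mathbb Q[\varepsilon]_{(\varepsilon)}$ is a lattice. Modulo $\varepsilon$, the commutator $[\mathsf y_1,\mathsf x_1]$ is a nonzero multiple of a sign change, which anticommutes with $\mathsf x_1$ and $\mathsf y_1$. Hence $\mathsf x_1^2$, $\mathsf y_1^2$ and $(\mathsf x_1+\mathsf y_1)^2$ commute with $\mathsf x_1$ and $\mathsf y_1$, and they are nilpotent. Then $2\mathsf y_1\mathsf x_1=(\mathsf x_1\mathsf y_1+\mathsf y_1\mathsf x_1)+[\mathsf y_1,\mathsf x_1]$ is invertible. This contradicts the nilpotence of $\mathsf x_1$.
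\end{proof}

\subsection{Supports of ideals}
Let $k\supset\CC$ be algebraically closed. For a two-sided ideal $\mathfrak a\subset\HH_m\ot k$, let $\Supp\mathfrak a$ be the zero set of $\mathfrak a\cap k[Y]$.

\begin{proposition}\label{prop:supp}
Let $\mathfrak a$ be proper. Let $y\in(K^\times)^m$ be a generic point over $k$ of a component of $\Supp\mathfrak a$ of maximal dimension. Then every coordinate of $y$ is transcendental over $k$, and every class has size $1$ or $n_0$. The dimension of $\Supp\mathfrak a$ is the number of classes.
\end{proposition}
\begin{proof}
The point $y$ lies over a minimal prime of $k[Y]/(\mathfrak a\cap k[Y])$. So the weight module $W=((\HH_m\ot k)/\mathfrak a)\ot_{k[Y]}K_y$ is nonzero. Its generalized weight spaces are finite dimensional, because stabilizers in $\hW_m$ are finite.

Each weight of $W$ lies in $\Supp\mathfrak a$ and generates the same field as $y$. So it is a generic point of one of the finitely many components of maximal dimension. It follows that the coordinates lying in $k$ take only finitely many values on the weights of $W$. So do those expressions $y_iy_j^{\pm1}$ that lie in $\Gamma$.

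Apply Lemma \ref{lem:red}, and fix the weights of all classes but one. A class lying in $k$ would give a finite dimensional module of type $BC$, contrary to Lemma \ref{lem:fd}. A transcendental class gives a finite dimensional module of type $A$, once we fix the product of its coordinates. So its size is $1$ or $n_0$.

Finally, the invertible generators of $\mathrm{GL}$ type multiply all coordinates of a single class by any power of $v^2$. So $\dim\Supp\mathfrak a$ is at least the number of classes. The reverse inequality is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Let $\mathfrak a$ be such an ideal, and let $y$ be as in Proposition \ref{prop:supp} with $k=\CC$. At $y$ the series $g$ is a polynomial. Let $x\in\ZZ[K^\times]$ be the formal sum of its roots. Then \eqref{eq:diff} reads
\begin{equation}\label{eq:div}
(1-[v^{-2}])\,x=(1-[t^2])\,\nu,\qquad\nu=\sum_j\big([y_j]+[v^{-2}y_j^{-1}]\big).
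\end{equation}
Multiplication by $t^2$ permutes the $n_0$ cosets of $\langle v^2\rangle$ in a coset of $\Gamma$ cyclically. So $\nu$ is equidistributed among them. By Proposition \ref{prop:supp}, every class has size $n_0$ and meets each of these cosets once, up to inversion. Hence there are $r$ classes, they are algebraically independent, and $\dim\Supp\mathfrak a=r$. If we take $K=\overline{\CC(y)}$, the orbit $\hW_ny$ is therefore unique up to an isomorphism of fields over $\CC$.

Let $\pi_1,\dots,\pi_r$ be the products of the coordinates in the classes, with exponents $\pm1$ chosen so that all factors lie in one coset of $\Gamma$. Consider weight modules on this orbit with finite dimensional weight spaces, on which the $\pi_a$ act semisimply and the ratios within each class take finitely many values. By Lemmas \ref{lem:red} and \ref{lem:fd}, they are multiples of a single simple module. Its annihilator $\mathfrak m\subset\HH_n$ does not depend on $\mathfrak a$ or $y$. We show that $\mathfrak a=\mathfrak m$.

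Let $\mathcal O$ be the local ring of $\CC[Y]/(\mathfrak a\cap\CC[Y])$ at $y$. It is finite dimensional over $\CC(\pi_1,\dots,\pi_r)$. The module
$$(\HH_n/\mathfrak a)\ot_{\CC[Y]}\mathcal O\ot_{\CC(\pi_1,\dots,\pi_r)}K$$
is nonzero, and it is a sum of modules of the kind just described. Indeed, in Lemma \ref{lem:red} the nilpotent parts of the $\log\pi_a$ are central, and they kill the generators. So its annihilator is $\mathfrak m$. Hence $\mathfrak a\subset\mathfrak m$, and $(\mathfrak m/\mathfrak a)\ot_{\CC[Y]}\mathcal O=0$. This holds for every component of dimension $r$. So every element of $\mathfrak m/\mathfrak a$ is killed on the right by an element of $\CC[Y]$ that vanishes on none of these components.

Let $h\in\mathfrak m$. By Section \ref{sec:dr}, for any $h'\in\HH_n$ the bimodules $\CC[X]h'\CC[X]$ and $\CC[Y]h'\CC[Y]$ are finitely generated on the left. Since $\HH_n=\CC[X]H\CC[Y]$, it follows that $\HH_nh\HH_n$ is finitely generated as a left ideal. So the two-sided ideal
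$$\{h'\in\HH_n:\HH_nh\HH_n\,h'\subset\mathfrak a\}$$
contains $\mathfrak a$ and has support of dimension less than $r$. By the first paragraph it is not proper. Hence $h\in\mathfrak a$.
\end{proof}

\section{The Jordan--Ma functor is an equivalence}

\begin{theorem}\label{thm:equiv}
Assume \eqref{eq:hyp}. Then $I$ is generated by the elements $g_l$ with $l>2p$, the algebra $\HH_n/I$ is nonzero and simple, and
$$F:\HC\to\HH_n/I\text{-mod}$$
is an equivalence of categories. If $n$ divides $p$, then $I=0$.
\end{theorem}

Two things remain to be proved: $F$ kills no nonzero object, and $F$ is not zero.

\subsection{The kernel of the functor}

\begin{proposition}\label{prop:cons}
If $\cM\in\HC$ is nonzero, then $F(\cM)\neq0$.
\end{proposition}
\begin{proof}
We have $\cF_\cM(X)\neq0$ for some simple $X$, and $X$ has degree $n$ by \eqref{eq:deg}. So there is a least $m\geq0$ for which
$$W=\cF_\cM\big((V^*)^{\ot m}\ot V^{\ot(n+m)}\big)\neq0.$$
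Suppose that $m\ge1$. The double braiding of $V$ with $V^*$ differs from the identity by a map that factors through the unit object. By minimality, it acts as the identity on $W$, in any ordering of the factors. Hence \eqref{eq:prod} holds for the $n+m$ factors $V$, and $W$ is an $\HH_{n+m}$-module.

The operators $Y_j^*$ commute with this action. They commute with $Z_1$, $Z_2$ and the $T_k$ by $\U$-linearity. For $Z_3$, braid the factors $V^*$ next to $\cM$. As the double braidings are trivial, the $Y_j^*$ become $\U$-linear operators on $(V^*)^{\ot m}\ot\cM$. At the same time $Z_3$ becomes the operator $L^{-1}c$ of that module, which commutes with them. Finally, $Z_4$ is determined by \eqref{eq:prod}.

Localize $W$ at a minimal prime of its annihilator in $\CC[Y_1^{*\pm1},\dots,Y_m^{*\pm1}]$. Reduce modulo that prime, and extend scalars to an algebraically closed field $k$. We get a nonzero $\HH_{n+m}\ot k$-module on which the $Y_j^*$ act by scalars $y_j^*\in k$. Apply Proposition \ref{prop:supp} to its annihilator. It gives a point $y$ of the support all of whose coordinates are transcendental over $k$.

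At $y$, the solution $G$ of \eqref{eq:mixed} is a polynomial. Let $x'$ be the formal sum of those of its roots that lie in $k$. The part of \eqref{eq:mixed} supported on $k^\times$ reads
$$(1-[\gamma]^{n_0})\,x'=-(1-[\gamma]^{p_0})\sum_{j=1}^m\big([y_j^*]+[v^{-2}/y_j^*]\big).$$
Divide by $1-[\gamma]$ and take degrees. We get $n_0\deg x'=-2mp_0<0$, which is absurd. So $m=0$.
\end{proof}

\subsection{A module with nonzero image}

\begin{proposition}\label{prop:nonzero}
There is a non-degenerate $D_\U$-module $M$ with $F(M^{\chi'})\neq0$.
\end{proposition}
\begin{proof}
Let $M_\lambda$ be the Verma module whose highest weight is a character $\lambda$ of the $K_i$. Call $\lambda$ \emph{generic} if the roots $x_1,\dots,x_N$ of $G$ on $M_\lambda$ are distinct modulo $t^{2\ZZ}$. Then $M_\lambda$ is simple, and each $X\ot M_\lambda$ is a direct sum of Verma modules. Let $M_\lambda^*$ be the restricted dual. A hat denotes the product of the weight spaces. Put $i'=N+1-i$.

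\emph{Step 1: spherical vectors.} We use the quantum Iwasawa decomposition, as in \cite{Le}. By the reflection equation, $\B$ is spanned by ordered monomials in the $c_{il}$ \cite[proof of Proposition 7.6]{JM}. We have $c_{il}=0$ for $l>i'$. The elements $c_{ii'}=c_{i'i}=(K_iK_{i'})^{\pm1}$ commute with the other entries up to scalars. For $l<i'$, the entry $c_{il}$ is a Cartan multiple of a root vector, plus terms of smaller height. Each positive root occurs once in this way, and the same holds for the negative roots.

So the ordered monomials in the $c_{il}$ with $l<i'$, applied to the generator of a Verma module, form a basis. A left or right Verma module is therefore induced, as a $\B$-module, from the subalgebra generated by the $c_{ii'}$. Hence $\widehat M_\lambda$ contains a vector on which $\B$ acts by $\chi$ exactly when all the $\lambda(K_iK_{i'})$ equal one prescribed constant. The same holds for $\widehat{M^*_\lambda}$ and $\chi'$.

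\emph{Step 2: a $D$-module.} For generic $\lambda$, the matrix coefficients
$$M^0=\bigoplus_{\mu\in\ZZ^N}M^*_{\lambda+\mu}\boxtimes M_{\lambda+\mu}\subset\U^*$$
form a non-degenerate $D_\U$-module. The formulas are those for $\A$ in \cite[Section 6.1]{JM}. The actions extend to the sum of the completed summands.

The conditions of Step 1 say that $x_ix_{i'}$ is a prescribed constant, up to a choice of signs in $\lambda$. Proposition \ref{prop:sym}, applied to generic solutions of these conditions, identifies the constants. They are
\begin{equation}\label{eq:pairs}
x_ix_{i'}=t^2\ \text{ for }\chi',\qquad x_ix_{i'}=t^2v^{-2}\ \text{ for }\chi.
\end{equation}

Let $w\in S_N$. The dynamical Weyl group operators $A_{w,X}(\lambda)$ of \cite[Sections 3--4]{EV} are regular and invertible at generic $\lambda$, and they intertwine the fusion operators at $\lambda$ and $w\cdot\lambda$. Equivalently, $M_{\lambda+\mu}\mapsto M_{w\cdot(\lambda+\mu)}$ is a functor of $\cC$-module categories. It preserves central characters, so it commutes with $L$. We may follow it by tensoring on the right with a character $\varepsilon:K_i\mapsto\pm1$ of $\U$, which also commutes with $L$.

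Non-degeneracy amounts to two conditions. One is an identity that expresses $L$ on the second factor through the action of $\A$ and the first factor. The other matches the two actions of $K_1\cdots K_N$. So if $\varepsilon(K_1\cdots K_N)=1$, applying our functor to the second factor of $M^0$ and completing gives a non-degenerate module
$$M=\bigoplus_\mu\widehat{M^*_{\lambda+\mu}}\boxtimes\big(\widehat M_{w\cdot(\lambda+\mu)}\ot\varepsilon\big).$$

\emph{Step 3: choice of weights.} Take general $\zeta_1,\dots,\zeta_r\in\CC^\times$. Choose $\lambda$ with roots
$$\zeta_av^{2j}\quad\text{and}\quad t^2\zeta_a^{-1}v^{-2j}\qquad(1\le a\le r,\ 0\le j<p_0).$$
This weight is generic. Order the roots so that $x_ix_{i'}=t^2$, and choose the signs so that $\widehat{M_\lambda^*}$ contains a $\chi'$-vector.

Multiply each root $\zeta_av^{2(p_0-1)}$ by $t^{2n_0}=v^{-2p_0}$. This adds $rn_0=n$ boxes, and it replaces the roots $\zeta_av^{2j}$ by the roots $\zeta_av^{2j-2}$. The new roots pair off with product $t^2v^{-2}$. So for suitable $w$, the module $V^{\ot n}\ot M_{w\cdot\lambda}$ has a Verma summand that satisfies the second condition in \eqref{eq:pairs}. For suitable $\varepsilon$, the completion of its twist contains a $\chi$-vector. The determinant condition then gives $\varepsilon(K_1\cdots K_N)=1$. Hence $F(M^{\chi'})\neq0$.
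\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The hypotheses of Theorem \ref{thm:quot} follow from \eqref{eq:hyp}. By Proposition \ref{prop:cons} we have $\ker F=0$, so $F$ is an equivalence onto $\HH_n/I$-mod.

The ideal $I$ is proper by Proposition \ref{prop:nonzero}, and it contains the $g_l$ with $l>2p$ by Theorem \ref{thm:char}. By Theorem \ref{thm:ideal}, it equals the ideal that they generate, and it equals every proper ideal containing it.

Finally, if $n$ divides $p$ then $t^2=v^{-2p_0}$, and
$$g(z)=\prod_{j=1}^n\prod_{i=0}^{p_0-1}(1-v^{-2i}Y_jz)(1-v^{-2i-2}Y_j^{-1}z).$$
This is a polynomial of degree $2p$, so $I=0$.
\end{proof}

\end{document}
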